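\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\pt}{\operatorname{ptr}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\p}[1]{\overline{#1}}
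\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cd}{\mathsf{d}}
\newcommand{\gm}{\g\text{-}\mathrm{Mod}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title[A restriction theorem for modified supertraces]{A Chevalley restriction
theorem for modified supertraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study modified supertraces on arbitrary ideals of the category of
representations of a basic classical Lie superalgebra of defect $r$. For every
ideal, restriction identifies them with the Weyl group invariant modified
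traces of a subalgebra $\gl(1|1)^r$. As an application we compute all traces
on the ideals that are closed under extensions, in terms of the local
cohomology of a polynomial ring in $2r$ variables. In defect one, the
supertrace and the trace on projective modules are, up to scalars, the only
traces on any ideal. In higher defect we find infinite dimensional spaces of
traces, some of them on ideals which contain no atypical simple module.
\end{abstract}

\maketitle

\section*{Introduction}

The supertrace is zero on every proper ideal of the category of
representations of a Lie superalgebra. For the Lie superalgebras of type~I,
Geer and Patureau-Mirand \cite{GP} used quantum groups and link invariants to
find a non-zero substitute on the ideal generated by a typical module. Such
functions are now called modified traces. Their general theory is due to Geer,
Kujawa and Patureau-Mirand \cite{GKP1}, who asked which ideals carry one.

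For a basic classical Lie superalgebra $\g$ of defect $r$, the answer is known
for the $r+1$ ideals generated by simple modules. The smallest of them
consists of the projective modules and is covered by \cite{GKP2,GKP3}. The
others were treated by Serganova \cite{S} for $\gl(m|n)$ and by Kujawa
\cite{Ku} for $\osp(m|2n)$, and the resulting modified dimensions are computed
in \cite{HW,GH}. However, there are many more ideals (see \cite{BKN2}), and
Heidersdorf and Wenzl \cite{HWe} point out how little is known about traces on
general ones.

Here we treat all ideals at once. Theorem~\ref{T:main} says that the traces on
any ideal of $\g$-modules correspond bijectively to the Weyl group invariant
traces on the ideal which it generates over a subalgebra
$\fk\cong\gl(1|1)^r$. The main theorem of \cite{GP} comes from the case of the
smallest non-zero ideal. In defect one we deduce the list of all traces on all
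ideals. In any defect, Theorem~\ref{T:thick} gives all traces on the ideals
closed under extensions, and it shows that both existence and uniqueness can
fail. For the other ideals in defect at least two, Theorem~\ref{T:main} is a
reduction to $\gl(1|1)^r$ and we do not obtain an explicit list.

Up to its even part, $\fk$ is the detecting subalgebra of Boe, Kujawa and
Nakano \cite{BKN1}, whose restriction theorem for cohomology is the model for
ours. Entova-Aizenbud, Serganova and Sherman \cite{ESS} compare a supergroup
with the normalizer of such a subgroup on modules of non-zero superdimension;
these lie in no proper ideal. Surjectivity in Theorem~\ref{T:main} follows
from the fact that $\fk$-invariant vectors can be averaged to $\g$-invariant
ones. This is the splitting theorem of Serganova--Sherman \cite{SS} and
Serganova--Vaintrob \cite{SV} (see also \cite{LNZ}).

The main point is injectivity. To prove it we carry out the averaging with
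operators which do not change the value of any invariant trace. We do so along
a chain of symmetric pairs. As in \cite{SS}, the Casimir element takes care of
the steps where the natural module has non-zero superdimension. For the other
steps we use a Radon transform, whose non-trivial eigenvalues turn out to be
$\pm1/(r-1)$.

\section{Preliminaries}\label{S:prel}

We work over $\CC$. Throughout, $\g$ is one of
$$\gl(m|n)\ (m\geq n),\quad \sll(m|n)\ (m>n),\quad \osp(m|2n),\quad
D(2,1;\alpha),\quad G(3),\quad F(4).$$
The last three are called exceptional. The algebras $\sll(n|n)$ and
$\mathfrak{psl}(n|n)$ are covered in Remark~\ref{R:psl}. We fix a Cartan
subalgebra $\h$ and positive roots $\Delta^+_{\p0}\cup\Delta^+_{\p1}$, with
half sums $\rho_{\p0},\rho_{\p1}$. We put $\rho=\rho_{\p0}-\rho_{\p1}$ and
write $\langle\,,\rangle$ for the invariant form on $\h^*$.

\subsection{The subalgebra $\fk$}
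We define a subalgebra $\fk=\fs_1\times\dots\times\fs_r$ with
$\fs_i\cong\gl(1|1)$ and $\fk_{\p0}\subset\h$. We denote by $Q_i$ the standard
module $\CC^{1|1}$ of $\fs_i$, by $x_i,y_i$ its odd root vectors, and by
$c_i=[x_i,y_i]$ its central element.

For $\gl(m|n)$ we have $r=n$. Decompose the natural module as
\begin{equation}\label{E:dec}
E=E_0\oplus E_1\oplus\dots\oplus E_r
\end{equation}
with $E_i=Q_i\cong\CC^{1|1}$ for $i\geq1$, and set $\fs_i=\gl(Q_i)$. For
$\sll(m|n)$ take the image of this subalgebra under the projection along the
scalar matrices. For $\osp(m|2n)$ we have $r=\min(\lfloor m/2\rfloor,n)$.
Choose \eqref{E:dec} orthogonal, with $E_i=Q_i\oplus Q_i^*$ and
$Q_i\cong\CC^{1|1}$, $Q_i^*$ isotropic for $i\geq1$, and again set
$\fs_i=\gl(Q_i)$. In the exceptional cases $r=1$, and $\fk$ is generated by
the root spaces of $\pm\beta$, for an isotropic odd root $\beta$, together
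with an element of $\h$ on which $\beta$ equals $1$.

Let $N$ be the normalizer of $\fk$ in the simply connected complex Lie group
of $\g_{\p0}$. Its image in $\operatorname{Aut}(\fk)$ contains, with finite
index, the torus $T=(\CC^*)^r$ which multiplies $x_i$ and $y_i$ by inverse
scalars. We call the quotient $W$ the Weyl group. For $\gl(m|n)$ and
$\sll(m|n)$ it is the symmetric group $\Sym_r$. For $\osp(m|2n)$ it is a group
of signed permutations, where a sign change exchanges $Q_i$ and $Q_i^*$.

\subsection{Ideals and traces}
Let $\gm$ be the category of finite dimensional $\g$-modules which are
semisimple over $\h$. Likewise, $\fk$-modules are finite dimensional and
semisimple over $\fk_{\p0}$. Morphisms are even, and $Y^\g$, $Y^\fk$ denote
even invariant vectors. What follows applies to both categories.

An \emph{ideal} is a class of modules closed under finite direct sums, direct
summands and tensor products with arbitrary modules. We write $\I_M$ for the
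ideal generated by $M$. Projective and injective modules coincide, and they
form the smallest non-zero ideal. For $\g$ we denote it by $\Proj$. It
contains the typical simple modules, and its objects are projective over
$\fk$. The partial supertraces over the right and the left factor of a tensor
product are denoted by $\pt$ and $\pt_L$.

\begin{defi}
A trace on an ideal $\I$ is a family of linear forms $t_V$ on the endomorphism
spaces of the modules $V\in\I$ such that
\begin{enumerate}
\item $t_V(gf)=t_{V'}(fg)$ for morphisms $f:V\to V'$ and $g:V'\to V$ in $\I$,
\item $t_{V\otimes X}(f)=t_V(\pt f)$ for $V\in\I$, any module $X$ and any
endomorphism $f$ of $V\otimes X$.
\end{enumerate}
The vector space of traces on $\I$ is denoted by $\Tr(\I)$.
\end{defi}

When extended by zero to odd endomorphisms, a trace has the four properties
listed in \cite[Theorem~1]{GP}. By (1), property (2) also holds for $\pt_L$.
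A linear form $t$ on the endomorphisms of $M$ is \emph{ambidextrous} if
$t(\pt h)=t(\pt_Lh)$ for every endomorphism $h$ of $M\otimes M$.

\begin{prop}[{\cite[Theorem 1.3.1]{GKP1}}]\label{P:ambi}
The map $t\mapsto t_M$ is a bijection from $\Tr(\I_M)$ to the space of
ambidextrous forms for $M$.
\end{prop}

In particular the traces on the whole category are the multiples of $\str$.
The composite of the evaluation and the coevaluation is an endomorphism of
$X\otimes X^*$ whose partial traces are $\Id_X$ and $\Id_{X^*}$. Hence for
$X\otimes X'\in\I$ and $t\in\Tr(\I)$ we have
\begin{equation}\label{E:dual}
t(\Id_{X\otimes X'})=t(\Id_{X^*\otimes X'}).
\end{equation}

\begin{lem}\label{L:k}
Let $Q=Q_1\otimes\dots\otimes Q_r$.
\begin{enumerate}
\item The traces on the projective $\fk$-modules are the multiples of a trace
$\tau$ with $\tau(\Id_Q)=1$.
\item If $r=1$, no other proper ideal of $\fk$-modules has a non-zero trace.
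\end{enumerate}
\end{lem}
\begin{proof}
The module $Q$ is simple and projective. The endomorphism algebra of
$Q\otimes Q$ is commutative and contains the flip, so $\pt$ and $\pt_L$ agree
on it. Proposition~\ref{P:ambi} gives (1).

For (2) we use the list of indecomposable $\gl(1|1)$-modules (see
\cite{GQS}). A non-projective indecomposable module $X$ in a proper ideal has
superdimension zero, so it is a zigzag of even dimension. This means that it
has a basis $v_1,\dots,v_{2a}$ of consecutive weights in which neighbours are
joined alternately by $x_1$ and $y_1$. The endomorphisms of $X$ are scalars,
and $X^*\cong X\otimes C$ for an odd one dimensional module $C$. By
\eqref{E:dual}, any trace satisfies $t(\Id_X)=-t(\Id_X)=0$. So if the ideal
contains such modules, then $t$ vanishes on all of them and on the ideals they
generate, which contain the projective modules. Thus $t=0$.
\end{proof}

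Finally, for $u\in\fk_{\p1}$ and a $\fk$-module $X$, let $\DS_uX$ be the
homology of $u$ on the kernel of $u^2$. This is the Duflo--Serganova functor.
It is symmetric monoidal and turns short exact sequences into long ones (see
\cite{GHSS}).

\section{The restriction theorem}\label{S:main}

Let $\I$ be an ideal of $\gm$, and let $\I|_\fk$ be the ideal of $\fk$-modules
generated by the restrictions of its objects. A trace $\theta$ on $\I|_\fk$ is
determined by the forms $\theta_M$ on $\End_\fk(M)$, for $M\in\I$. Restricting
these forms to $\End_\g(M)$ gives a trace on $\I$.

Twisting $\fk$-modules by an element $w\in N$ preserves $\I|_\fk$, and it
replaces $\theta_M(f)$ by $\theta_M(wfw^{-1})$. The elements which act on
$\fk$ through $T$ do not change $\theta$. So $W$ acts on $\Tr(\I|_\fk)$, and
$\theta$ is invariant exactly when
$$\theta_M(wfw^{-1})=\theta_M(f)\qquad
\text{for all } M\in\I,\ f\in\End_\fk(M),\ w\in N.$$

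\begin{theo}\label{T:main}
For every ideal $\I$ of $\gm$, restriction is an isomorphism
$$\Tr(\I|_\fk)^W\ \xrightarrow{\ \sim\ }\ \Tr(\I).$$
Moreover, there are projections $\Av:Y^\fk\to Y^\g$, natural in the
$\g$-module $Y$, such that the inverse sends $t$ to the trace $\theta$ with
$\theta_M=t_M\circ\Av$ for all $M\in\I$.
\end{theo}

We postpone the proof to Section~\ref{S:proof} and first draw some
consequences. Taking $\I=\I_M$, we see that for an arbitrary module $M$ the
ambidextrous forms on $\End_\g(M)$ correspond bijectively to the $N$-invariant
ambidextrous forms on $\End_\fk(M)$. When $M$ is typical we get the following.

\begin{cor}\label{C:proj}
The traces on $\Proj$ are the multiples of the restriction of $\tau$, which is
non-zero. One multiple $\str'$ satisfies
$$\str'(\Id_{V(\lambda)})=\cd(V(\lambda)):=
\prod_{\alpha\in\Delta^+_{\p0}}
\frac{\langle\lambda+\rho,\alpha\rangle}{\langle\rho_{\p0},\alpha\rangle}
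\Big/\prod_{\alpha\in\Delta^+_{\p1}}\langle\lambda+\rho,\alpha\rangle$$
for all typical modules $V(\lambda)$ with even highest weight vector.
\end{cor}
\begin{proof}
Suppose that $\g$ is not exceptional. Twisting by an element of $N$ replaces
some factors of $Q$ by their duals, so $\tau$ is invariant by \eqref{E:dual}.
If $\g$ is exceptional, then $\Tr(\Proj)\neq0$ by \cite[Theorem~4.8.2]{GKP2}.
In both cases the first claim follows from Lemma~\ref{L:k} and
Theorem~\ref{T:main}.

Let $\Gamma$ denote the parity operator of a module. By Gorelik's description
of the ghost centre \cite{Go}, there is an even element $v\in U(\g)$ with
$\g v\subset U(\g)\g_{\p0}$ such that, for the action of $U(\g)$ on
$\End_\CC(V(\lambda))$,
$$v\cdot\Gamma=\prod_{\alpha\in\Delta^+_{\p1}}
\langle\lambda+\rho,\alpha\rangle\,\Id .$$
For projective modules $P$ and $P'$, the element $v\cdot(\Gamma\otimes\Gamma)$
is a $\g$-endomorphism of $P\otimes P'$. Partial traces commute with $v$, and
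$\str\Gamma$ is the dimension. Computing $\tau$ of this element in two ways
shows that $\tau_P(v\cdot\Gamma)=C\dim P$ for a constant $C$. Every typical
module generates $\Proj$, so $\tau(\Id_{V(\lambda)})\neq0$, and taking
$\lambda$ generic we get $C\neq0$. It remains to insert Kac's formula \cite{K}
$$\dim V(\lambda)=2^{|\Delta_{\p1}^+|}\prod_{\alpha\in\Delta^+_{\p0}}
\frac{\langle\lambda+\rho,\alpha\rangle}{\langle\rho_{\p0},\alpha\rangle}.
\qedhere$$
\end{proof}

Let $V_0$ be typical, and let $\alpha:V_0\otimes X\to V$ and
$\beta:V\to V_0\otimes X$ satisfy $\alpha\beta=\Id_V$. The axioms give
$\str'_V(f)\Id_{V_0}=\cd(V_0)\pt(\beta f\alpha)$. For $\g$ of type~I this is
Theorem~1 of \cite{GP}.

As an illustration, consider the typical $\sll(n|1)$-module of highest weight
$(0,\dots,0|a)$. Over $\fk$ it is a sum of two dimensional simple modules.
For $0\le i<n$ there are $\binom{n-1}{i}$ of them on which $c_1=a+i$, and each
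contributes $(-1)^i/(a+i)$ to $\tau(\Id)$. The total is
$(n-1)!\prod_{i=0}^{n-1}(a+i)^{-1}$, which is $(n-1)!$ times the value found
in \cite{GP}.

The next corollary applies, for example, to $\sll(n|1)$, to $\osp(2|2n)$ and
to the exceptional algebras.

\begin{cor}\label{C:one}
If $r=1$, then $\Proj$ and $\gm$ are the only ideals with a non-zero trace.
Their traces are the multiples of $\str'$ and of $\str$.
\end{cor}
\begin{proof}
Let $\I$ have a non-zero trace. By Theorem~\ref{T:main} and Lemma~\ref{L:k},
the ideal $\I|_\fk$ consists of all modules or of the projective ones. In the
first case $\str$ is non-zero on $\I$, so $\CC\in\I$. In the second case, a
surjection $P\to M$ with $P\in\Proj$ and $M\in\I$ has a $\fk$-linear section.
Its image under $\Av$ is a $\g$-linear section, so $M\in\Proj$.
\end{proof}

\begin{exa}\label{X:atyp}
Let $L$ be a simple $\gl(m|n)$-module of atypicality $k$. By \cite{S} the
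ideal $\I_L$ depends only on $k$. So we may take for $L$ a Schur module
$\Sch_\mu E$, where $k$ is the largest integer with
$\Sch_\mu\CC^{m-k|n-k}\neq0$. Expanding $\Sch_\mu E$ along \eqref{E:dec} shows
that $\I_L|_\fk$ is generated by the simple modules
$Q_J=\bigotimes_{j\in J}Q_j$ with $|J|=r-k$.

Let $\tau_J$ be the composite of $\DS_u$, where $u=\sum_{i\notin J}x_i$, with
the trace $\tau$ of $\prod_{j\in J}\fs_j$. Then
$\tau_J(\Id_{Q_{J'}})=\delta_{J,J'}$. Hence the $\tau_J$ form a basis of
$\Tr(\I_L|_\fk)$, which $W$ permutes transitively. So $\Tr(\I_L)$ is one
dimensional, and we recover the trace of \cite{S}. We also see that the
$W$-invariance cannot be omitted from Theorem~\ref{T:main}.
\end{exa}

\section{Thick ideals}\label{S:thick}

We call an ideal \emph{thick} if it is closed under extensions. (Some authors
use this word for all ideals.) In this section we compute the traces on thick
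ideals. A thick ideal is the directed union of the thick ideals generated by
its objects, and its space of traces is the corresponding inverse limit. So we
consider a thick ideal generated by one module.

Write the elements of $\fk_{\p1}$ as $\sum(\xi_ix_i+\eta_iy_i)$, and let
$S=\CC[\xi_1,\eta_1,\dots,\xi_r,\eta_r]$ with its usual grading. The
\emph{support} of a $\fk$-module is
$$\supp X=\{u\in\fk_{\p1}:\DS_uX\neq0\}.$$
It is a closed cone, and it is stable under $N$ if $X$ is a $\g$-module. For
such a cone $Z$ the local cohomology groups $H^j_Z(S)$ are graded $N$-modules,
and we put
$$\cH_Z=\bigoplus_{j\geq0}\big(H^j_Z(S)_{-j}\big)^T .$$
Only even $j$ contribute, because $T$ contains the scalar $-1$.

\begin{theo}\label{T:thick}
Let $M$ be a non-zero $\g$-module, let $Z=\supp M$, and let $\I$ be the thick
ideal generated by $M$. There are linear maps
$\res_V:\End_\g(V)\to\cH_Z^W$, for $V\in\I$, such that
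$\ell\mapsto\ell\circ\res$ is an isomorphism
$$(\cH_Z^W)^*\ \xrightarrow{\ \sim\ }\ \Tr(\I).$$
\end{theo}

For $Z=\fk_{\p1}$ and $Z=\{0\}$ the space $\cH_Z$ is spanned by $1$ and by
$\prod(\xi_i\eta_i)^{-1}$. These two cases give $\str$ and $\str'$.

The definition of $\res$ follows the residue traces of Grothendieck duality
(compare \cite{Mu}). Choose homogeneous $T$-weight vectors $g_i\in S$, finite
in number, which have zero set $Z$ and are permuted by $N$ up to scalars. The
\v Cech complex $\check C=\bigotimes_i(S\to S[g_i^{-1}])$ computes $H_Z^*(S)$.
For a $\fk$-module $Y$, let $Y^c$ be the direct summand on which all the $c_i$
vanish. Then
$$\widetilde Y=S\otimes Y^c,\qquad D=\sum_i(\xi_ix_i+\eta_iy_i),$$
is a complex. Let $\HH^*(Y)$ and $\HH^*_Z(Y)$ be the cohomology of
$\widetilde Y$ and of the total complex $\check C\otimes_S\widetilde Y$. Here
the degree is the polynomial degree plus the \v Cech degree, and we keep only
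the classes which are even and of weight zero for $\fk_{\p0}$, counting
$\xi_i$ and $\eta_i$ as odd.

Thus $\HH^i(Y)=\Ext^i_\fk(\CC,Y)$ is relative Lie superalgebra cohomology (see
\cite{BKN1}), and $\HH^0_Z(\CC)=\cH_Z$. Both theories have long exact
sequences. There are cup products
$\HH^i_Z(Y)\otimes\HH^j(Y')\to\HH_Z^{i+j}(Y\otimes Y')$, compatible up to sign
with the connecting maps. The projection $\check C\to S$ gives a natural map
$\HH_Z^*(Y)\to\HH^*(Y)$.

We write $\CC(\fp)$ for the residue field of a prime ideal $\fp$ of $S$, and
recall a standard fact.

\begin{lem}\label{L:fibre}
A flat $S$-module $F$ with an $S$-linear differential is acyclic if
$F\otimes_S\CC(\fp)$ is acyclic for all $\fp$.
\end{lem}
\begin{proof}
Otherwise, let $\fp$ be maximal among the ideals for which $F/\fp F$ is not
acyclic. A filtration of $S/\fp$ by quotients of $S$ by prime ideals shows
that $\fp$ is prime. By maximality, every element outside $\fp$ acts
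invertibly on the homology of $F/\fp F$. This homology is therefore that of
$F\otimes_S\CC(\fp)$, which is a contradiction.
\end{proof}

Put $\J=\I|_\fk$. The second part of the next lemma is a tensor nilpotence
argument in the manner of Hopkins and Neeman \cite{Ne} (compare also Rickard's
idempotent modules \cite{Ri}).

\begin{lem}\label{L:lift}
Let $Y$ be a $\fk$-module.
\begin{enumerate}
\item If $Y\in\J$, then $\HH^*_Z(Y)\to\HH^*(Y)$ is bijective. In particular
$\HH_Z^0(Y)=Y^\fk$.
\item Every $h\in\HH^0_Z(Y)$ is the image of an element of $\HH^0_Z(X)$ under
a morphism $X\to Y$ with $X\in\J$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The properties of $\DS_u$ give $\supp Y\subset Z$. So $D$ has rank
$\frac12\dim Y^c$ at all closed points outside $Z$, and hence at all primes
outside $Z$. By Lemma~\ref{L:fibre}, $\widetilde Y[g^{-1}]$ is acyclic
whenever $g$ vanishes on $Z$. The kernel of
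$\check C\otimes_S\widetilde Y\to\widetilde Y$ has a finite filtration by such
complexes.

(2) Let $A=\End_\CC(M)$ and let $B$ be the kernel of $\str:A\to\CC$. Denote by
$\zeta$ the class of this extension, and also a cocycle in $\widetilde B$
which represents it over $\fk$. We claim that $h\cup\zeta^n=0$ in
$\HH^n_Z(Y\otimes B^{\otimes n})$ for large $n$. It is enough to show that
$$F=\varinjlim_n\ \check C\otimes_S\widetilde{Y\otimes B^{\otimes n}}$$
is acyclic, where the transition maps are $v\mapsto v\otimes\zeta$. We apply
Lemma~\ref{L:fibre}.

If $\fp$ is outside $Z$, then $\check C\otimes_S\CC(\fp)$ is contractible.
Suppose that $\fp$ lies in $Z$. For each closed point $u\in Z$, some joint
eigenspace $M'\subset M$ of the $c_i$ has $\DS_uM'\neq0$. Since
$\End_\CC(M')$ is a direct summand of $A^c$, the rank of $D$ on $A^c$ is less
than $\frac12\dim A^c$ everywhere on $Z$. So $A^c\otimes\CC(\fp)$ has non-zero
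homology. The invariant form $\str(ab)$ is non-degenerate on $A^c$, and
therefore on this homology. Thus $\str$ is non-zero on some cycle, which means
that $\zeta$ is a boundary over $\CC(\fp)$. The transition maps are then zero
on homology over $\CC(\fp)$. This proves the claim.

Let $B_n$ be an $(n-1)$-st cosyzygy of the $\g$-module $B^{\otimes n}$, and let
$$0\to B_n\to A_n\to\CC\to0$$
represent $\zeta^n\in\Ext_\g^n(\CC,B^{\otimes n})=\Ext^1_\g(\CC,B_n)$. In the
stable category of $\gm$, the module $A_n$ is the fibre of $\zeta^{\otimes n}$.
This map is a composite of $n$ maps $\Id\otimes\zeta$, whose fibres are tensor
multiples of $A$. By the octahedral axiom and the thickness of $\I$, we have
$A_n\in\I$.

By (1), $\HH_Z^i$ vanishes on projective modules for $i>0$. Hence
$\HH^1_Z(Y\otimes B_n)\cong\HH_Z^n(Y\otimes B^{\otimes n})$. Under this
isomorphism, the obstruction to lifting $h$ to $\HH_Z^0(Y\otimes A_n)$ is
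$\pm h\cup\zeta^n=0$. So we can take $X=Y\otimes A_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:thick}]
Let $Y\in\J$, let $y\in Y^\fk=\HH_Z^0(Y)$, and let $\phi:Y\to\CC$ be a
morphism. Denote by $(\phi,y)\in\cH_Z$ the image of $y$ under $\HH^0_Z(\phi)$.
By naturality,
\begin{equation}\label{E:nat}
(\phi\psi,y')=(\phi,\psi y')\qquad\text{for morphisms }\psi:Y'\to Y
\text{ in }\J.
\end{equation}
For $X\in\J$ and $f\in\End_\fk(X)$, take $Y=\End_\CC(X)$ and put
$\res_X(f)=(\str,f)$. Applying \eqref{E:nat} to $\psi=\pt$ gives the partial
trace property. Applying it to the two maps $a\mapsto ga$ and $a\mapsto ag$ on
$\Hom_\CC(X,X')$ gives $\res(gf)=\res(fg)$. So $\ell\circ\res$ is a trace on
$\J$ for all $\ell\in\cH_Z^*$.

Viewing $y$ as a morphism $\CC\to Y$, we also get
$(\phi,y)=\res_Y(y\phi)$ from \eqref{E:nat}. By Lemma~\ref{L:lift}(2), every
element of $\cH_Z$ has this form. Hence $\ell\mapsto\ell\circ\res$ is
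injective.

Conversely, let $\theta\in\Tr(\J)$. We claim that $(\phi,y)=0$ implies
$\theta_Y(y\phi)=0$. We may assume $\phi\neq0$. Then $y$ comes from
$\HH^0_Z(\ker\phi)$. By Lemma~\ref{L:lift} we can write $y=\psi y'$, where
$\psi:Y'\to Y$ is a morphism in $\J$ with $\phi\psi=0$. Therefore
$\theta_Y(y\phi)=\theta_{Y'}(y'\phi\psi)=0$, as claimed. Both $(\phi,y)$ and
$\theta_Y(y\phi)$ are linear in $y$ and additive under direct sums. So there
is a linear form $\ell$ with $\ell((\phi,y))=\theta_Y(y\phi)$. For
$Y=X\otimes X^*$, $\phi=\str$ and $y=f$, the partial trace of $y\phi$ is $f$.
Hence $\theta=\ell\circ\res$.

We have shown that $\Tr(\J)\cong\cH_Z^*$. For $V\in\I$ the group $N$ acts on
all the complexes attached to $\End_\CC(V)$, so
$\res_V(wfw^{-1})=w\res_V(f)$. Thus the isomorphism is $W$-equivariant, and
$\res_V$ maps $\End_\g(V)$ to $\cH_Z^W$. As $W$ is finite,
Theorem~\ref{T:main} completes the proof.
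\end{proof}

We end this section with two families of examples for $\gl(m|n)$. Put
$p_i=\xi_i\eta_i$, and let $\sigma_1,\dots,\sigma_r$ be the elementary
symmetric polynomials in the $p_i$. By \cite{BKN2}, every closed $N$-stable
cone in $\fk_{\p1}$ is the support of a $\gl(m|n)$-module.

\begin{cor}
Let $\g=\gl(m|n)$.
\begin{enumerate}
\item The thick ideal generated by a simple module of atypicality $k$, with
$0<k<r$, has an infinite dimensional space of traces.
\item Let $1\leq l\leq r$, and let $\I$ be the thick ideal generated by a
module with support $\{\sigma_1=\dots=\sigma_l=0\}$. Then $\I$ contains no
atypical simple module. The space $\Tr(\I)$ is infinite dimensional if $l$ is
even and $l<r$, and it is zero otherwise.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Put $q=r-k$. By Example~\ref{X:atyp}, the support $Z$ is the union of the
subspaces $Z_J=\{\xi_j=\eta_j=0\text{ for }j\in J\}$ with $|J|=q$. Their
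intersections have codimension greater than $2q$. By the Mayer--Vietoris
sequence, $\bigoplus_JH^{2q}_{Z_J}(S)$ embeds in $H_Z^{2q}(S)$. For $a\geq1$
the classes
$$\sum_J\Big(\sum_{i\notin J}p_i^a\Big)\Big(\sum_{j\in J}p_j^{-a}\Big)
\prod_{j\in J}p_j^{-1}$$
are linearly independent, $N$-invariant and of degree $-2q$.

(2) The support of an atypical simple module contains $x_1+y_1$, where
$\sigma_1\neq0$. This gives the first claim. We have
$S^N=\CC[\sigma_1,\dots,\sigma_r]$. The \v Cech complex of
$\sigma_1,\dots,\sigma_l$ shows that $H_Z^j(S)^N=0$ for $j\neq l$. It also
shows that $H^l_Z(S)^N$ has as a basis the monomials $\prod\sigma_i^{a_i}$
with $a_i<0$ for $i\leq l$ and $a_i\geq0$ for $i>l$. Such a monomial has
degree $-l$ when $2\sum ia_i=-l$. This equation has infinitely many solutions
if $l$ is even and $l<r$, and none otherwise.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

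The proof has three steps. First we show that any natural projection
$Y^\fk\to Y^\g$ extends traces from $\g$ to $\fk$. Next we describe operators
which do not change the values of an invariant trace. Finally we build a
projection out of such operators.

\begin{lem}\label{L:extend}
Suppose that $\Av:Y^\fk\to Y^\g$ are projections which are natural in
$Y\in\gm$. Then every $t\in\Tr(\I)$ is the restriction of a trace $\theta$ on
$\I|_\fk$ with $\theta_M=t_M\circ\Av$ for $M\in\I$.
\end{lem}
\begin{proof}
The two partial traces $\End_\CC(M\otimes M)\to\End_\CC(M)$ are $\g$-linear,
so they commute with $\Av$. Hence $t_M\circ\Av$ is ambidextrous over $\fk$. By
Proposition~\ref{P:ambi} it defines a trace on the ideal of $\fk$-modules
generated by $M$. Since $\Av(f\oplus0)=\Av(f)\oplus0$, the trace obtained from
$M\oplus M'$ extends the one obtained from $M$. These ideals form a directed
family with union $\I|_\fk$.
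\end{proof}

Let $\varepsilon$ be the counit of $U(\g)$.

\begin{lem}\label{L:blind}
Let $\theta\in\Tr(\I|_\fk)$, $M\in\I$, $f\in\End_\fk(M)$ and
$u\in U(\g)^\fk$. Then $\theta_M(u\cdot f)=\varepsilon(u)\theta_M(f)$.
\end{lem}
\begin{proof}
Let $h=\sum a\otimes b$ be a $\fk$-endomorphism of $M\otimes M$. The two
partial traces of its composite with the flip are $\sum ab$ and
$\sum(-1)^{\p a\p b}ba$. So $\theta_M$ takes the same value on them. Now take
$h=\sum u_{(1)}f\otimes\gamma(u_{(2)})$, where $\gamma$ is the antipode. This
is $\fk$-invariant because $u$ and $f$ are. The first partial trace is
$u\cdot f$. The second is $\varepsilon(u)f$, since $U(\g)$ is cocommutative.
\end{proof}

We call an operator on $Y^\fk$ a \emph{mean} if it can be written as a finite
sum
$$\sum u_iw_i,\qquad u_i\in U(\g)^\fk,\quad w_i\in N,\quad
\sum\varepsilon(u_i)=1.$$
Products and affine combinations of means are means, and a mean fixes the
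invariant vectors. By Lemma~\ref{L:blind}, an invariant trace satisfies
\begin{equation}\label{E:mean}
\theta_M(af)=\theta_M(f)\qquad\text{for every mean $a$ on $\End_\fk(M)$.}
\end{equation}

Let $G=G(E)$ be the supergroup $GL(E)$ or $OSp(E)$. In the next proposition
and its proof, means are formed with the normalizer $N(E)$ of $\fk$ in the
even part of $G$. This group is reductive, because it contains
$\exp(\fk_{\p0})\times G(E_0)_{\p0}$ with finite index. It meets every
component of $G$.

\begin{prop}\label{P:key}
There are means $\Av_E:Y^\fk\to Y^G$, natural in the finite dimensional
$G$-module $Y$, such that $\Av_E\circ w=\Av_E$ for all $w\in N(E)$.
\end{prop}

We use induction on $\dim E$, treating the groups $GL(E)$ first. The
projection of $Y^\fk$ to its $N(E)$-invariants is a natural mean. By composing
with it we can always obtain the last property.

Let $\kappa=\sdim E$. Write $E=U\oplus U'$, orthogonally in the
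orthosymplectic case, where $U'$ contains all the $E_i$, $i\geq1$, other than
$U$, and
$$U=\begin{cases}
\CC^{1|0}\subset E_0&\text{if }\kappa>0,\\
\CC^{0|2}\subset E_0&\text{if }\kappa<0,\\
E_r&\text{if }\kappa=0.
\end{cases}$$
The case $\kappa<0$ occurs only for $OSp(E)$, and $E_0=0$ if $\kappa=0$.

Suppose that $U'=0$. If $G$ is $GL(1)$, $O(1)$ or $Sp(2)$, then $N(E)=G$. If
$G=GL(1|1)$, then $\fk=\g$. In these cases there is nothing to prove. The
remaining group $OSp(2|2)$ will be dealt with at the end.

Now let $U'\neq0$ and put $H=G(U)\times G(U')$. By induction, $\Av_U\Av_{U'}$
is a natural mean which maps $Y^\fk$ to $Y^H$. To pass from $Y^H$ to $Y^G$ we
use a filtration. Let $e$ be the projector onto $U$ along $U'$, let
$\E_d=\End_\CC(E)^{\otimes d}$, and put
$$\be_d=(1,e,e^{\otimes2},\dots,e^{\otimes d})\in\E_0\oplus\dots\oplus\E_d .$$
Let $\D_d$ be the $G$-submodule generated by $\be_d$, and define
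$$Y_d=\{\phi(\be_d):\phi\in\Hom_G(\D_d,Y)\}.$$
These subspaces of $Y^H$ increase with $d$, and $Y_0=Y^G$. We call a vector of
a $G$-module \emph{lower} if it is the image of $\be_{d-1}$ under a $G$-linear
map defined on $\D_{d-1}$.

\begin{lem}\label{L:filt}
We have $Y^H=\bigcup_dY_d$. If $a$ is a natural operator on $Y^H$ and $a\be_d$
is lower, then $aY_d\subset Y_{d-1}$.
\end{lem}
\begin{proof}
The map $g\mapsto geg^{-1}$ identifies $G/H$ with the closed subvariety of
$\End_\CC(E)$ formed by the projectors of the same rank as $e$. So for
$y\in Y^H$ the map $g\mapsto gy$ is a polynomial in $geg^{-1}$. In other
words, $gy=\phi(g\be_d)$ for some $d$ and some linear map $\phi$. The
restriction of $\phi$ to $\D_d$ is then $G$-linear, and $y\in Y_d$.

Let $a\be_d=\psi(\be_{d-1})$. By naturality $a\be_d\in\D_d$, so $\psi$ takes
values in $\D_d$. Hence $a\phi(\be_d)=\phi\psi(\be_{d-1})$ for all
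$\phi\in\Hom_G(\D_d,Y)$.
\end{proof}

In the next two lemmas $d\geq1$, and we use the notation of the Appendix. Let
$\Lambda_d(U)$ be the set of $\mu\in\Lambda_d$ with $\Sch_\mu U\neq0$, so that
\begin{equation}\label{E:sum}
e^{\otimes d}=\sum_{\mu\in\Lambda_d(U)}\pi_\mu e^{\otimes d}.
\end{equation}

Assume that $\kappa=0$. Then $r\geq2$. Choose $s\in N(E)$ which exchanges
$E_1$ and $E_r$ and fixes the other summands. For $y\in Y^H$ the vector $sy$
is invariant under $\fk$ and $G(U)$. So the mean
$$R=\Av_{U'}\circ s$$
preserves $Y^H$. One can regard $R$ as a Radon transform: it averages a
function on $G/H$ over the projectors which are orthogonal to a given one.

\begin{lem}\label{L:radon}
The operator $R$ preserves the filtration and acts on $Y_d/Y_{d-1}$ by the
scalar $(-1)^d/(r-1)$.
\end{lem}
\begin{proof}
Let $e_i$ be the projector onto $E_i$. The components of $R\be_d$ are the
tensors $\Av_{U'}(e_1^{\otimes i})$ with $i\leq d$. By naturality they are
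symmetric $G(U')$-invariant elements of $\End_\CC(U')^{\otimes i}$. Since the
identity of $U'$ is $1-e$, Equation \eqref{E:inv} gives
\begin{equation}\label{E:b}
\Av_{U'}(e_1^{\otimes i})=\sum_{\mu\in\Lambda_i}b_\mu\,\pi_\mu(1-e)^{\otimes i}
\end{equation}
for some scalars $b_\mu$. The projectors $e_1,\dots,e_{r-1}$ are conjugate
under $N(U')$ and have sum $1-e$. Hence $\Av_{U'}(e_1)=(1-e)/(r-1)$.

Take $i=d$ and apply the equivariant map $C\pi_\mu$ to \eqref{E:b}. Both $e_1$
and $1-e$ have supertrace zero, so \eqref{E:contr} gives
$$q_\mu(0)\,\frac{1-e}{r-1}=b_\mu\,q_\mu(0)\,(1-e).$$
Let $\mu\in\Lambda_d(U)$. In the linear case $U=\CC^{1|1}$, so
$(2,2)\notin\mu$. In the orthosymplectic case $U=\CC^{2|2}$, so $\mu=2\lambda$
with $(3,2)\notin\lambda$. In both cases only the factor of the box $(1,1)$ in
\eqref{E:q} vanishes at $a=0$. Thus $q_\mu(0)\neq0$ and $b_\mu=1/(r-1)$.

Now expand the powers of $1-e$ in \eqref{E:b}. The components of $R\be_d$ with
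$i<d$ are lower. By \eqref{E:sum}, the last component is
$(-1)^de^{\otimes d}/(r-1)$ plus a lower vector. So Lemma~\ref{L:filt} applies
to $R-(-1)^d/(r-1)$.
\end{proof}

The algebra $U(\g)^G$ acts by $G$-endomorphisms, so it also preserves the
filtration.

\begin{lem}\label{L:centre}
Suppose that $\kappa\neq0$, or that $\kappa=0$, $r=2$ and $d$ is even. Then
some $z\in U(\g)^G$ with $\varepsilon(z)=0$ is invertible on $Y_d/Y_{d-1}$.
\end{lem}
\begin{proof}
Let $z$ be the Casimir element or, in the orthosymplectic case, any element of
$U(\g)^G$. As recalled in the Appendix, $z$ acts on $\E_d$ as a combination of
permutations, which multiplies $\pi_\mu e^{\otimes d}$ by a scalar $z_\mu$,
plus a combination of diagrams containing a contraction. Such diagrams span an
ideal. They send $e^{\otimes d}$ to lower vectors, because $e^2=e$ and
$\str e$ is a scalar. By \eqref{E:sum} and Lemma~\ref{L:filt}, the product
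$\prod_{\mu\in\Lambda_d(U)}(z-z_\mu)$ is zero on $Y_d/Y_{d-1}$. So it suffices
to find $z$ with $\varepsilon(z)=0$ and $z_\mu\neq0$ for all
$\mu\in\Lambda_d(U)$.

For the Casimir element, \eqref{E:cas} gives the following values.
$$\begin{array}{l|c|c}
G&\mu\in\Lambda_d(U)&z_\mu\\\hline
GL(E),\ \kappa>0&(d)&2d(\kappa+d-1)\\
OSp(E),\ \kappa>0&(2d)&2d(\kappa+2d-2)\\
OSp(E),\ \kappa<0&(2^d)&2d(\kappa+1-d)\\
GL(2|2)&(a+1,1^b),\ a+b=d-1&2d(a-b)
\end{array}$$
All of them are non-zero; in the last row this is because $d$ is even.

There remains $G=OSp(4|4)$. Here $\mu=(\mu_1,\mu_2,2^l)$ with $\mu_1$ and
$\mu_2$ even. Order the weights of the isotropic subspace $L=Q_1\oplus Q_2$ as
$\epsilon_1>\epsilon_2>\delta_1>\delta_2>0$. Then $\rho=(-1,-2\,|\,2,1)$. The
space $\pi_\mu L^{\otimes2d}$ is killed by all contractions, and it contains a
highest weight vector for $\g$ of weight $\nu=(\mu_1,\mu_2\,|\,l,l)$. So
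$z\mapsto z_\mu$ is the central character of $\nu$, and
$$\nu+\rho=(a_1,a_2\,|\,b_1,b_2)=(\mu_1-1,\mu_2-2\,|\,l+2,l+1).$$
The Harish-Chandra image of $U(\g)^G$ contains the polynomials
$a_1^{2k}+a_2^{2k}-b_1^{2k}-b_2^{2k}$ (see \cite[Section 2.2]{CW}), which
vanish at $\rho$. Hence this central character can equal $\varepsilon$ only if
$\{|\mu_1-1|,|\mu_2-2|\}=\{l+2,l+1\}$. If $\mu_2=0$, this forces $\mu=(2)$ and
$d=1$. If $\mu_2\geq2$, it forces $\mu_1=\mu_2=l+3$ and $d=2l+3$. Since $d$ is
even, none of the finitely many linear forms $z\mapsto z_\mu$ is zero on
$\ker\varepsilon$. A general element of $\ker\varepsilon$ has the required
property.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{P:key}]
Consider the means $1+z$, where $z\in U(\g)^G$ and $\varepsilon(z)=0$,
together with $R$ if $\kappa=0$. They are natural commuting operators on
$Y^H$, and they fix $Y^G$. By Lemmas~\ref{L:radon} and~\ref{L:centre}, for
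each $d\geq1$ one of them does not have the eigenvalue $1$ on $Y_d/Y_{d-1}$.
So $Y^G$ is their joint generalized eigenspace for the eigenvalue $1$. The
projection onto this eigenspace is natural. It is a polynomial in finitely
many of the operators, with value $1$ at $(1,\dots,1)$, so it is a mean.
Composing it with $\Av_U\Av_{U'}$ completes the inductive step.

Finally let $G=OSp(2|2)$. Then $\g\cong\sll(2|1)$ and $\h\subset\fk$. So
$Y^\fk$ lies in the summand of $Y$ whose weights are in the root lattice. This
summand is a $GL(2|1)$-module, and $Y^\fk$ is its space of invariants under
$GL(1)\times GL(1|1)$. By the linear case, a polynomial in the Casimir element
with constant term $1$ projects $Y^\fk$ naturally onto $Y^\g$. We follow it by
the projection to the $N(E)$-invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $\g$ is not exceptional. We regard $\sll(m|n)$-modules as
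$\gl(m|n)$-modules on which the scalar matrices act by zero.

Proposition~\ref{P:key} also holds for the identity component $G^\circ$ of
$G$, with $N^\circ=N(E)\cap G^\circ$ in place of $N(E)$. Indeed, suppose that
$G\neq G^\circ$ and choose $\omega\in N(E)\setminus N^\circ$. For a
$G^\circ$-module $Y$, consider the induced $G$-module $Y\oplus\omega Y$. On it
write $\Av_E=a_0+\omega a_1$, where $a_0$ and $a_1$ involve only elements of
$N^\circ$. For $y\in Y^\fk$ the vector $a_0y+\omega a_1y$ is $G$-invariant, so
$a_0y=a_1y\in Y^{G^\circ}$. Thus $y\mapsto2a_0y=(a_0+a_1)y$ is a mean with the
required properties.

Now let $Y$ be any $\g$-module. Its summand with weights in the root lattice
is a $G^\circ$-module, on which $N$ and $N^\circ$ have the same image. Define
$\Av$ to be the projection to this summand followed by the mean just
constructed. Then $\Av$ is a natural projection and $\Av\circ w=\Av$ for
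$w\in N$. By Lemma~\ref{L:extend}, every trace $t$ on $\I$ is the restriction
of the invariant trace $t\circ\Av$.

Conversely, let $\theta$ be an invariant trace and let $M\in\I$ be
indecomposable. The weights of $\End_\CC(M)$ lie in the root lattice, so $\Av$
is a mean on $\End_\fk(M)$. By \eqref{E:mean} we have
$\theta_M(f)=\theta_M(\Av f)$. If the restriction of $\theta$ is zero, it
follows that $\theta_M=0$ for all indecomposable $M\in\I$, and so $\theta=0$.

Suppose now that $\g$ is exceptional. Let $G$ be a connected algebraic
supergroup with Lie superalgebra $\g$, and let $K$ be the connected subgroup
with Lie superalgebra $\h+\fk$. By the splitting theorem \cite{SS,SV}, there
is a $G$-invariant linear form on $\CC[G/K]$ which takes the value $1$ on the
constant function $1$. For $y\in Y^\fk$, let $y_0$ be the component of weight
zero, and define $\Av(y)$ by applying this form to the function
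$g\mapsto gy_0$. This is a natural projection, so
$\Tr(\I|_\fk)\to\Tr(\I)$ is surjective by Lemma~\ref{L:extend}.

We show that this map is injective. By Lemma~\ref{L:k}, its source is zero or
is spanned by $\str$ or by $\tau$. In the case of $\str$, injectivity follows
from $\str\circ\Av=\str$. In the case of $\tau$, recall that $\Proj$ has a
non-zero trace by \cite[Theorem~4.8.2]{GKP2}. By surjectivity, $\tau$ is
non-zero on $\Proj\subset\I$. Finally, twisting a trace by an element of $N$
does not change its restriction. So all traces on $\I|_\fk$ are invariant, and
the theorem is proved.
\end{proof}

\begin{rem}\label{R:psl}
Let $n\geq2$, and let $\fk\subset\gl(n|n)$ be as above. Theorem~\ref{T:main},
with invariance under the normalizer, also holds for $\sll(n|n)$ with the
subalgebra $\fk'=\fk\cap\sll(n|n)$, and for $\mathfrak{psl}(n|n)$ with the
image of $\fk'$. It is enough to find natural means for an $SL(n|n)$-module
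$Y$. Let $\hat Y$ be the induced $GL(n|n)$-module, which is locally finite.
Evaluation at $1$ identifies $\hat Y^\fk$ with $Y^{\fk'}$, so
Proposition~\ref{P:key} gives a natural projection $\sum u_iw_i$ onto the
invariants. We may multiply $w_i$ by an element of $\exp(\fk_{\p0})$ so that
it lies in $SL(n|n)$. We may also change $u_i$ modulo $U(\gl(n|n))\fk$ into
the symmetrization of an invariant in the symmetric algebra of
$\bigoplus_{i\neq j}\Hom_\CC(E_i,E_j)\subset\sll(n|n)$. The projection is then
a mean for $\sll(n|n)$.
\end{rem}

\section*{Appendix}

Here we collect the facts from invariant theory used in
Section~\ref{S:proof}. Let $G$ be $GL(E)$ or $OSp(E)$, let $\kappa=\sdim E$,
and let $\E_d=\End_\CC(E)^{\otimes d}$. A \emph{projector} is an even
idempotent endomorphism of $E$, which is required to be self-adjoint in the
orthosymplectic case. The box of a partition in row $i$ and column $j$ is
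written $(i,j)$. Recall from \cite{BR} that $\Sch_\mu\CC^{a|b}\neq0$ if and
only if $(a+1,b+1)\notin\mu$.

\subsection*{Invariant tensors}
In the linear case, let $\Sigma_d=\Sym_d$ act on $\E_d=(E\otimes
E^*)^{\otimes d}$ by permuting the factors $E$, and let $\Lambda_d$ be the set
of partitions of $d$. In the orthosymplectic case, let $\Sigma_d=\Sym_{2d}$
act on $\E_d=E^{\otimes2d}$, and let $\Lambda_d$ be the set of partitions
$2\lambda=(2\lambda_1,2\lambda_2,\dots)$ of $2d$. We write $\pi_\mu$ for the
central idempotent of $\CC[\Sigma_d]$ attached to $\mu$.

We call an element of $\E_d$ \emph{symmetric} if it is fixed by the
permutations of the $d$ factors $\End_\CC(E)$ and, in the orthosymplectic
case, by the flip of each factor. For example, $f^{\otimes d}$ is symmetric if
$f$ is a projector. In the orthosymplectic case these operations generate the
hyperoctahedral subgroup of $\Sym_{2d}$. The permutation module on its cosets
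contains each $\mu\in\Lambda_d$ once and nothing else \cite[VII.2]{Ma}. This
gives \eqref{E:sum}.

The first fundamental theorem \cite{BR,LZ} states that
$\E_d^G=\CC[\Sigma_d]\Id^{\otimes d}$. If an invariant tensor is symmetric, we
can average the element of $\CC[\Sigma_d]$ under conjugation in the linear
case, and on both sides under the hyperoctahedral group in the orthosymplectic
case. So every symmetric invariant tensor has the form
\begin{equation}\label{E:inv}
\sum_{\mu\in\Lambda_d}b_\mu\,\pi_\mu\Id^{\otimes d},\qquad b_\mu\in\CC.
\end{equation}

\subsection*{Contractions}
Let $C=\Id\otimes\str^{\otimes(d-1)}:\E_d\to\End_\CC(E)$. Let $f$ be a
projector of supertrace $a$, and let $\sigma\in\Sigma_d$. Then
$C(\sigma f^{\otimes d})=a^{n(\sigma)-1}f$, where $n(\sigma)$ is the number of
cycles of $\sigma$ in the linear case and the length of its coset type in the
orthosymplectic case. Hence
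\begin{equation}\label{E:contr}
C(\pi_\mu f^{\otimes d})=q_\mu(a)f
\end{equation}
for a polynomial $q_\mu$ which does not depend on $E$ or $f$. Up to a non-zero
constant, $aq_\mu(a)$ is the value of a Schur polynomial, or of a zonal
polynomial, at $a$ variables equal to $1$. By \cite[I.3 and VII.2]{Ma} it is
therefore a non-zero multiple of
\begin{equation}\label{E:q}
\prod_{(i,j)\in\mu}(a+j-i)\qquad\text{or of}\qquad
\prod_{(i,j)\in\lambda}(a+2j-i-1),\quad\mu=2\lambda,
\end{equation}
in the linear and the orthosymplectic case respectively.

\subsection*{Central elements}
The Casimir element of $\gl(E)$ acts on $E$ and $E^*$ by $\kappa$. The Casimir
tensor acts on $E\otimes E$ and on $E^*\otimes E^*$ by the flip, and on
$E\otimes E^*$ by a map which factors through the contraction. For $\osp(E)$,
the Casimir element acts on $E$ by $\kappa-1$, and the Casimir tensor is the
flip plus a map which factors through the contraction. So the Casimir element
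acts on $\E_d$ as a combination of permutations plus a combination of diagrams
containing a contraction. For a projector $f$, the permutation part multiplies
$\pi_\mu f^{\otimes d}$ by
\begin{equation}\label{E:cas}
2d\kappa+4\sum_{(i,j)\in\mu}(j-i)\qquad\text{or by}\qquad
2d(\kappa-1)+2\sum_{(i,j)\in\mu}(j-i),
\end{equation}
in the linear and the orthosymplectic case respectively.

In the orthosymplectic case, the first fundamental theorem shows that every
$z\in U(\g)^G$ acts on $\E_d$ as a combination of Brauer diagrams. Since $z$
commutes with $\Sigma_d$, we may take the permutation part of this combination
to be central in $\CC[\Sigma_d]$. It then acts on $\pi_\mu\E_d$ by a scalar
$z_\mu$.

\begin{thebibliography}{GHSS}

\bibitem[BR]{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with
applications to combinatorics and to representations of Lie superalgebras},
Adv. Math. 64 (1987), 118--175.

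\bibitem[BKN1]{BKN1} B. Boe, J. Kujawa, D. Nakano, \emph{Cohomology and
support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. 362 (2010),
6551--6590.

\bibitem[BKN2]{BKN2} B. Boe, J. Kujawa, D. Nakano, \emph{Tensor triangular
geometry for classical Lie superalgebras}, Adv. Math. 314 (2017), 228--277.

\bibitem[CW]{CW} S.-J. Cheng, W. Wang, \emph{Dualities and representations of
Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[ESS]{ESS} I. Entova-Aizenbud, V. Serganova, A. Sherman,
\emph{Towards the Green correspondence for supergroups}, arXiv:2507.09912.

\bibitem[GKP1]{GKP1} N. Geer, J. Kujawa, B. Patureau-Mirand,
\emph{Generalized trace and modified dimension functions on ribbon
categories}, Selecta Math. 17 (2011), 453--504; arXiv:1001.0985.

\bibitem[GKP2]{GKP2} N. Geer, J. Kujawa, B. Patureau-Mirand,
\emph{Ambidextrous objects and trace functions for nonsemisimple categories},
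Proc. Amer. Math. Soc. 141 (2013), 2963--2978; numbering as in
arXiv:1106.4477.

\bibitem[GKP3]{GKP3} N. Geer, J. Kujawa, B. Patureau-Mirand, \emph{M-traces in
(non-unimodular) pivotal categories}, arXiv:1809.00499.

\bibitem[GP]{GP} N. Geer, B. Patureau-Mirand, \emph{An invariant supertrace
for the category of representations of Lie superalgebras}, arXiv:0711.4231.

\bibitem[Go]{Go} M. Gorelik, \emph{On the ghost centre of Lie superalgebras},
Ann. Inst. Fourier 50 (2000), 1745--1764.

\bibitem[GH]{GH} M. Gorelik, T. Heidersdorf, \emph{Gruson--Serganova character
formulas and the Duflo--Serganova cohomology functor}, arXiv:2104.12634.

\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, \emph{The
Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[GQS]{GQS} G. G\"otz, T. Quella, V. Schomerus, \emph{Representation
theory of $\sll(2|1)$}, J. Algebra 312 (2007), 829--848.

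\bibitem[HW]{HW} T. Heidersdorf, R. Weissauer, \emph{Cohomological tensor
functors on representations of the general linear supergroup},
arXiv:1406.0321.

\bibitem[HWe]{HWe} T. Heidersdorf, H. Wenzl, \emph{Generalized negligible
morphisms and their tensor ideals}, arXiv:1912.09457.

\bibitem[K]{K} V. Kac, \emph{Representations of classical Lie superalgebras},
Lecture Notes in Math. 676, Springer, 1978, 597--626.

\bibitem[Ku]{Ku} J. Kujawa, \emph{The generalized Kac--Wakimoto conjecture and
support varieties for the Lie superalgebra $\osp(m|2n)$}, arXiv:1112.3384.

\bibitem[LNZ]{LNZ} G. Lehrer, D. Nakano, R. Zhang, \emph{Detecting cohomology
for Lie superalgebras}, arXiv:1010.3028.

\bibitem[LZ]{LZ} G. Lehrer, R. Zhang, \emph{The first fundamental theorem of
invariant theory for the orthosymplectic supergroup}, Comm. Math. Phys. 349
(2017), 661--702.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall
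polynomials}, second edition, Oxford Univ. Press, 1995.

\bibitem[Mu]{Mu} D. Murfet, \emph{Residues and duality for singularity
categories of isolated Gorenstein singularities}, Compos. Math. 149 (2013),
2071--2100.

\bibitem[Ne]{Ne} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31
(1992), 519--532.

\bibitem[Ri]{Ri} J. Rickard, \emph{Idempotent modules in the stable category},
J. London Math. Soc. 56 (1997), 149--170.

\bibitem[S]{S} V. Serganova, \emph{On the superdimension of an irreducible
representation of a basic classical Lie superalgebra}, Lecture Notes in Math.
2027, Springer, 2011, 253--273.

\bibitem[SS]{SS} V. Serganova, A. Sherman, \emph{Splitting quasireductive
supergroups and volumes of supergrassmannians}, arXiv:2206.07693.

\bibitem[SV]{SV} V. Serganova, D. Vaintrob, \emph{Localization for CS
manifolds and volume of homogeneous superspaces}, arXiv:2212.07503.

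\end{thebibliography}

\end{document}
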